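\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\jac}{\mathbf{j}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Free infinite divisibility for Askey--Wimp--Kerov\\ and associated Laguerre distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Askey--Wimp--Kerov distribution $\mu_c$ is not freely infinitely divisible for any $c>0$. This settles the case left open by Belinschi, Bo\.zejko, Lehner and Speicher. We also find all freely infinitely divisible members of the two-parameter family of associated Laguerre distributions. In particular, the high temperature limit of the Laguerre $\beta$-ensemble with weight $x^{p-1}e^{-x}$ and $\beta N\to2c>0$ is freely infinitely divisible exactly when $p\le\frac12$ and $c\le1-p$. A partial classification is given for the Jacobi ensemble.
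\end{abstract}

\section{Introduction}
\subsection{Askey--Wimp--Kerov distributions}
For $c>-1$, the \emph{Askey--Wimp--Kerov distribution} $\mu_c$ is the symmetric probability measure with Cauchy transform
\begin{equation}\label{awk}
G_{\mu_c}(z)=\cfrac{1}{z-\cfrac{c+1}{z-\cfrac{c+2}{z-\cdots}}}.
\end{equation}
It is the orthogonality measure of the associated Hermite polynomials \cite{AW84,K98}. The measure $\mu_0$ is the standard Gaussian, and $\mu_c$, scaled to variance one, tends to the semicircle law as $c\to\infty$.

For $c>0$ this interpolation occurs in random matrix theory. Consider $N$ particles with joint density proportional to
\begin{equation}\label{gas}
\prod_{i<j}|x_i-x_j|^\beta\prod_{i}\omega(x_i),
\end{equation}
and let $N\to\infty$ with $\beta N\to2c$. This is called the \emph{high temperature regime}. If $\omega(x)=e^{-x^2/2}$, the empirical distribution converges to $\mu_c$ \cite{ABG12,DS15}. The measure $\mu_c$ also plays the role of the Gaussian for the high temperature convolution, which connects classical and free convolution \cite{BCG22,MP22}.

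The semicircle law is \emph{freely infinitely divisible} (FID), and Belinschi, Bo\.zejko, Lehner and Speicher \cite{BBLS11} proved that the Gaussian is FID as well. Our first aim is to decide what happens between these two ends.

\subsection{Associated Laguerre and Jacobi distributions}
For $a,b>0$, the \emph{associated Laguerre distribution} $\ell_{a,b}$ is the probability measure on $[0,\infty)$ given by Euler's continued fraction
\begin{equation}\label{euler}
G_{\ell_{a,b}}(z)=\cfrac{1}{z-\cfrac{a}{1-\cfrac{b}{z-\cfrac{a+1}{1-\cfrac{b+1}{z-\cdots}}}}};
\end{equation}
see \cite{ILV88} and \cite[\S92]{W48}. By contraction, its Jacobi matrix has
\begin{equation}\label{jacobimatrix}
\text{diagonal } a,\ a+b+1,\ a+b+3,\dots,\qquad
\text{squared off-diagonal } ab,\ (a+1)(b+1),\dots.
\end{equation}
The family has the following special cases and limits.
\begin{enumerate}[\rm(1)]
\item $\ell_{a,1}$ is the gamma distribution with shape $a$.
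\item If $X\sim\mu_c$, then $X^2/2\sim\ell_{(c+1)/2,\,(c+2)/2}$.
\item If $X_a\sim\ell_{a,b}$, then the law of $(X_a-a)/\sqrt a$ tends to $\mu_{b-1}$ as $a\to\infty$.
\item The high temperature limit of \eqref{gas} for $\omega(x)=x^{p-1}e^{-x}1_{(0,\infty)}(x)$, $p>0$, is $\ell_{p+c,\,1+c}$ \cite{ABMV13,TT21a}.
\end{enumerate}

For $p,q,c>0$, let $\jac_{p,q,c}$ be the high temperature limit of \eqref{gas} for the Jacobi weight $\omega(x)=x^{p-1}(1-x)^{q-1}1_{(0,1)}(x)$. It is the orthogonality measure of a family of associated Jacobi polynomials, and
\begin{equation}\label{jacdef}
G_{\jac_{p,q,c}}(z)=\frac1z\,\frac{{}_2F_1(c+1,c+p;2c+p+q;1/z)}{{}_2F_1(c,c+p;2c+p+q;1/z)};
\end{equation}
see \cite{FM21,TT21b}. It tends to a beta distribution as $c\to0$.

\subsection{Main results}
The theorem of \cite{BBLS11} states that $\mu_c$ is FID for $-1<c\le0$. Hasebe, Sakuma and Thorbj{\o}rnsen \cite{HST19} strengthened this to free selfdecomposability, in the same range. For $c>0$, \cite{BBLS11} reports computer calculations which rule out some individual values of $c$. To our knowledge the general case has remained open.

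Hasebe \cite{H14} found large sets of parameters for which gamma and beta distributions are FID, and others for which they are not. Further obstructions for beta distributions, based on Hankel determinants, are given in \cite{Y26}. In the above notation these works concern $c=0$. We know of no earlier result for the Laguerre and Jacobi families with $c\ne0$.

\begin{thm}\label{main}
\begin{enumerate}[\rm(1)]
\item The distribution $\mu_c$ is not FID for any $c>0$. Hence $\mu_c$ is FID if and only if $c\le0$.
\item The distribution $\ell_{a,b}$ is FID if and only if
\[
|a-b|\ge\tfrac12\qquad\text{and}\qquad\min\{a,b\}\le1.
\]
\item Let $c>0$ and $0<p\le q$. If $\jac_{p,q,c}$ is FID, then
\[
p\le\tfrac12,\qquad q\ge\tfrac32,\qquad c(c+p+q-1)<(1-p)(q-1).
\]
If $p<\frac12$ and $q>\frac32$, then $\jac_{p,q,c}$ is FID for all sufficiently small $c>0$.
\end{enumerate}
\end{thm}

The lines $a=1$ and $b=1$ in (2) reduce to gamma distributions. They are included because the proof does not single them out, and the contribution of (2) lies off these lines. In (3) the assumption $p\le q$ is harmless, since $x\mapsto1-x$ exchanges $p$ and $q$. Unlike (1) and (2), assertion (3) is not a full classification; see Problem \ref{problem}.

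For $\mu_c$ with $c>0$, and for $\ell_{a,b}$ with $a,b>1$, we prove more: the Voiculescu transform has no analytic continuation to the upper half-plane. So these measures are not even freely quasi-infinitely divisible in the sense of \cite{HMSU23}.

\begin{cor}\label{cor}
\begin{enumerate}[\rm(1)]
\item Let $p,c>0$. The high temperature Laguerre law $\ell_{p+c,1+c}$ is FID if and only if $p\le\frac12$ and $c\le1-p$.
\item Let $c>-1$ and $c+\alpha>-1$. The orthogonality measure of the associated Laguerre polynomials $L_n^\alpha(x;c)$ of \cite{AW84} is FID if and only if $|\alpha|\ge\frac12$ and $\min\{c,c+\alpha\}\le0$.
\item If $X\sim\mu_c$, then the law of $X^2$ is FID if and only if $c\le1$.
\item If $c>0$ and $\nu$ is FID, then $\mu_c\boxplus\nu$ is not FID.
\end{enumerate}
\end{cor}

Assertions (1) and (3) are special cases of Theorem \ref{main}(2). The Jacobi matrix in (2) is \eqref{jacobimatrix} with $a=c+\alpha+1$ and $b=c+1$, except for its first diagonal entry. That entry is irrelevant by Lemma \ref{shift}. Assertion (4) follows from Theorem \ref{thmawk}, because Voiculescu transforms add under $\boxplus$.

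Our method comes from \cite{H14}, which develops an argument of \cite{BBLS11}. A first-order differential equation expresses each critical point of the Cauchy transform through the critical value. The inequality $\im(1/G(z))>\im z$ then shows that no critical value lies in the lower half-plane. Curves can therefore be lifted, and this inverts $G$ globally if a barrier keeps the lifts on one sheet.

The equations in \cite{H14} are linear. Ours are Riccati equations, and the sign of $(a-1)(b-1)$ decides whether the argument about critical points works. When it does not, we use the equation in a second way. We find explicit paths along which $G$ can cross the real line in one direction only, in the spirit of complex oscillation theory \cite[Chapter 11]{Hi76}. For $a,b<1$ such a path is a barrier that shuts the critical points out. For $a,b>1$, and for $\mu_c$ with $c>0$, it connects them to the upper half-plane.

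Section \ref{s2} collects the criteria that we use. Section \ref{s3} contains the Riccati equations and the asymptotics of the Cauchy transforms. The positive parts of Theorem \ref{main} are proved in Section \ref{s4}, and the negative parts in Section \ref{s5}.

\section{Free infinite divisibility}\label{s2}
\subsection{Preliminaries}
Write $\C^\pm$ for the open upper and lower half-planes. For a probability measure $\mu$ on $\R$ put
\[
G_\mu(z)=\int_\R\frac{\mu(dx)}{z-x},\qquad F_\mu(z)=\frac1{G_\mu(z)},\qquad z\in\C^+.
\]
Meromorphic continuations of these functions are denoted by the same letters, and the subscript is often omitted. If $\mu$ is not a point mass, then
\begin{equation}\label{pick}
\im F_\mu(z)>\im z,\qquad z\in\C^+.
\end{equation}
For each $\lambda>0$ there is $M>0$ such that $F_\mu$ has an analytic right inverse $F_\mu^{-1}$, with values in $\C^+$, on the cone $\{|\re w|<\lambda\im w,\ \im w>M\}$. In this cone $F_\mu^{-1}(w)/w\to1$ as $w\to\infty$. The \emph{Voiculescu transform} $\phi_\mu(w)=F_\mu^{-1}(w)-w$ satisfies $\phi_{\mu\boxplus\nu}=\phi_\mu+\phi_\nu$. See \cite{BV93} for these facts.

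A measure is FID if it has an $n$th root under $\boxplus$ for every $n$. Weak limits of FID measures are FID \cite{BT06}.

\begin{thm}[\cite{BV93}]\label{BV}
A probability measure $\mu$ is FID if and only if $\phi_\mu$ extends to an analytic map $\C^+\to\C^-\cup\R$. In that case
\[
\phi_\mu(w)=\gamma+\int_\R\frac{1+xw}{w-x}\,\eta(dx)
\]
for some $\gamma\in\R$ and some finite measure $\eta$.
\end{thm}

\begin{defi}
Let $\A$ be the class of probability measures $\mu$ such that $\phi_\mu$ extends analytically to $\C^+$.
\end{defi}

By the identity theorem, $\mu\in\A$ if and only if there is an analytic function $H$ on $\C^+$ with $H(F_\mu(z))=z$ for all $z\in\C^+$. Then $H(w)=w+\phi_\mu(w)$. The measure is FID if and only if, in addition, $\im H(w)\le\im w$ on $\C^+$.

\subsection{Sufficient and necessary conditions}
The following is the sufficient condition of \cite{BBLS11} and \cite[Section 2.2]{H14}.

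\begin{lem}\label{suff}
Let $F_\mu$ be meromorphic in a domain $\D$ with $\C^+\subset\D\subset\C$. Suppose that $H:\C^+\to\D$ is analytic, that $F_\mu(H(w))=w$, and that $H(\C^+)$ meets $\C^+$. Then $\mu$ is FID.
\end{lem}
\begin{proof}
We have $H(F_\mu(z))=z$ on the nonempty open set $H(\C^+)\cap\C^+$, hence on $\C^+$. The inequality $\im H(w)\le\im w$ follows from \eqref{pick} if $H(w)\in\C^+$, and is trivial otherwise.
\end{proof}

\begin{lem}\label{shift}
If $F_\nu=F_\mu+s$ with $s\in\R$, then $\nu$ is FID if and only if $\mu$ is FID.
\end{lem}
\begin{proof}
Replace $H(w)$ by $H(w-s)$.
\end{proof}

\begin{lem}\label{nec}
Let $\mu\in\A$, and let $F_\mu$ be meromorphic in a domain $\D$ with $\C^+\subset\D\subset\C$. Let $\Omega$ be the component of $\{z\in\D:F_\mu(z)\in\C^+\}$ that contains $\C^+$. Then:
\begin{enumerate}[\rm(1)]
\item $F_\mu'$ has no zero in $\Omega$;
\item there are no points $z_n\in\Omega\cap\C^-$ such that $F_\mu(z_n)\to\infty$ nontangentially.
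\end{enumerate}
\end{lem}
\begin{proof}
The identity $H(F_\mu(z))=z$ extends from $\C^+$ to $\Omega$. Differentiating it gives (1). Since $H(w)/w\to1$ as $w\to\infty$ nontangentially, we also get (2).
\end{proof}

The last lemma is a form of a known estimate; compare \cite{Bi97,BB05} and \cite[Section 5.2]{H14}.

\begin{lem}\label{quot}
If $\mu$ is FID, then
\[
\re\frac{F_\mu(z_1)-F_\mu(z_2)}{z_1-z_2}\ge\frac12\qquad\text{for distinct }z_1,z_2\in\C^+.
\]
\end{lem}
\begin{proof}
Put $w_j=F_\mu(z_j)$, so that $z_j=H(w_j)$ and $w_1\ne w_2$. By Theorem \ref{BV}, the inequality $\im H(w_j)>0$ means that $\int(1+x^2)|w_j-x|^{-2}\eta(dx)<1$. The Cauchy--Schwarz inequality gives
\[
\left|\frac{z_1-z_2}{w_1-w_2}-1\right|=\left|\int_\R\frac{1+x^2}{(w_1-x)(w_2-x)}\,\eta(dx)\right|<1 .
\]
The map $\xi\mapsto1/\xi$ sends the disc $|\xi-1|<1$ onto the half-plane $\re\xi>\frac12$.
\end{proof}

\section{Cauchy transforms of the associated distributions}\label{s3}
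Throughout, $\zeta=e^{-i\pi}z$ is regarded as a point of the Riemann surface of the logarithm, so that $\arg\zeta=\arg z-\pi$. The letter $C$ denotes positive constants.

We need the following properties of Tricomi's function $U(s,t,\zeta)$; see \cite[\S\S13.2, 13.3, 13.7]{DLMF}. It is entire in $(s,t)$, analytic in $\log\zeta$, and real when $s,t\in\R$ and $\arg\zeta=0$. Both $U(s,t,\zeta)$ and $e^\zeta U(t-s,t,e^{i\pi}\zeta)$ solve Kummer's equation $\zeta y''+(t-\zeta)y'-sy=0$. Moreover
\begin{gather}
\partial_\zeta U(s,t,\zeta)=-sU(s+1,t+1,\zeta),\qquad U(s,s+1,\zeta)=\zeta^{-s},\label{U1}\\
U(s,t,\zeta)\sim\zeta^{-s}\sum_{n\ge0}\frac{(s)_n(s-t+1)_n}{n!}(-\zeta)^{-n},\qquad\zeta\to\infty,\quad|\arg\zeta|\le\tfrac32\pi-\delta.\label{U2}
\end{gather}
This expansion is locally uniform in $(s,t)$ and may be differentiated. As $\zeta\to0$ with bounded argument,
\begin{equation}\label{U3}
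U(s,t,\zeta)=
\begin{cases}
\Gamma(1-t)/\Gamma(s-t+1)+o(1),&t<1,\\
-(1+o(1))\log\zeta/\Gamma(s),&t=1,\ s>0,\\
(1+o(1))\,\zeta^{1-t}\,\Gamma(t-1)/\Gamma(s),&t>1,\ s>0.
\end{cases}
\end{equation}
For fixed noninteger $t$, this too is locally uniform in $s$.

\subsection{Riccati equations}
Write $F_{a,b}$ and $G_{a,b}$ for the transforms of $\ell_{a,b}$. The classical evaluation of \eqref{euler} is \cite{ILV88,W48}
\begin{equation}\label{FU}
F_{a,b}(z)=-\frac{U(b-1,b-a,\zeta)}{U(b,b-a+1,\zeta)}.
\end{equation}
Hence $F_{a,b}$ is meromorphic in $\log z$, and $\ell_{a,b}$ is weakly continuous in $(a,b)$. Only the first entry of \eqref{jacobimatrix} fails to be symmetric in $a$ and $b$, so
\begin{equation}\label{sym}
F_{a,b}+a=F_{b,a}+b.
\end{equation}
A comparison of \eqref{awk} with \eqref{euler} gives
\begin{equation}\label{square}
G_{\mu_c}(s)=\frac s2\,G_{a,b}\Big(\frac{s^2}2\Big),\qquad a=\frac{c+1}2,\quad b=\frac{c+2}2.
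\end{equation}
This holds for $0<\arg s<\frac\pi2$, and then for the continuations. Finally, Euler's integral turns \eqref{jacdef} into
\begin{equation}\label{jacint}
G_{\jac_{p,q,c}}=-\frac{u'}{cu},\qquad u(z)=\int_0^1(z-x)^{-c}\,\frac{x^{p+c-1}(1-x)^{q+c-1}}{B(p+c,q+c)}\,dx .
\end{equation}

To treat the three families together, put $c=b-1$ in the case of $\ell_{a,b}$, and define $I,\sigma,\tau,\kappa$ as follows.
\[
\begin{array}{c|cccc}
&I&\sigma(z)&\tau(z)&\kappa\\ \hline
\mu_c&\R&-1&z&1\\
\ell_{a,b}&(0,\infty)&-z&z-a+b&1\\
\jac_{p,q,c}&(0,1)&z(z-1)&(p+q-2)z-p+1&p+q-1+c
\end{array}
\]
In each case let $\D=\C^+\cup I\cup\C^-$.

\begin{prop}\label{riccati}
For each of the three families, $F$ extends meromorphically to $\D$ and satisfies
\begin{equation}\label{ric}
\sigma(z)F'(z)=Q(z,F(z)),\qquad Q(z,w):=\kappa w^2-\tau(z)w-c\,\sigma(z).
\end{equation}
If $c>0$, then $F(x)\in\C^+$ for every $x\in I$.
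\end{prop}
\begin{proof}
For $c\ne0$, the substitution $G=-u'/(cu)$ makes \eqref{ric} equivalent to
\begin{equation}\label{lin}
\sigma u''-\tau u'-c\kappa u=0.
\end{equation}
For $\ell_{a,b}$ we may take $u=U(b-1,b-a,\zeta)$ by \eqref{U1} and \eqref{FU}, and \eqref{lin} is Kummer's equation. The case $b=1$ follows by continuity. For $\jac_{p,q,c}$, \eqref{lin} is the hypergeometric equation with parameters $c,-\kappa;1-p$. The function $u=z^{-c}\,{}_2F_1(c,c+p;2c+p+q;1/z)$ in \eqref{jacint} is one of its standard solutions at infinity. For $\mu_c$, insert \eqref{square} into the equation for $\ell_{a,b}$. Solutions of \eqref{lin} are analytic in the simply connected domain $\D$, which gives the continuation.

Let $c>0$, and suppose that $F(x)\in\R\cup\{\infty\}$ for some $x\in I$. Then a nonzero multiple of $u$ has real initial data at $x$, so it is real on $I$. Thus $G$ is real on $I$, apart from simple poles with residue $-1/c$. Such poles cannot occur, because the residue would be the mass of an atom. By Stieltjes inversion, $I$ has mass zero. This is impossible, since the support is an infinite subset of $\overline I$.
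\end{proof}

For $\ell_{a,b}$ we shall also write \eqref{ric} as
\begin{equation}\label{ricL}
F'=F-c-\frac{F(F+\alpha)}z,\qquad c=b-1,\quad\alpha=a-b.
\end{equation}

\subsection{Behavior at the endpoints}
\begin{lem}\label{edge}
\begin{enumerate}[\rm(1)]
\item Let $a\le b$ and $b-a\ne1$. As $z\to0$ with bounded argument,
\[
F_{a,b}(z)\sim-C\zeta^{\min\{b-a,1\}}\quad(a<b),\qquad F_{a,a}(z)\sim1/\log\zeta.
\]
\item Let $F=F_{\jac_{p,q,c}}$ with $0<p<2$. There is a real number $F(0)$, equal to zero if $p\le1$, such that as $z\to0$ along any ray in $\C^+$,
\[
F(z)-F(0)\sim-C\zeta^{|p-1|}\quad(p\ne1),\qquad F(z)\sim C/\log\zeta\quad(p=1).
\]
\item If $p<1$, the relation in {\rm(2)} holds uniformly for bounded $\arg z$. For any $p>1$, $G_{\jac_{p,q,c}}(z)$ has a finite real limit as $z\to0$ with bounded argument.
\end{enumerate}
The statements corresponding to {\rm(2)} and {\rm(3)} hold at $z=1$, by symmetry.
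\end{lem}
\begin{proof}
(1) follows from \eqref{U3} and \eqref{FU}.

(2) By \eqref{jacint} we have $F=-J_0/J_1$, where
\[
J_k(\zeta)=\int_0^1(\zeta+x)^{-c-k}x^{p+c-1}(1-x)^{q+c-1}\,dx .
\]
Fix $\arg\zeta\in(-\pi,0)$. Then $J_0(\zeta)\to J_0(0)\in(0,\infty)$. The substitution $x=|\zeta|y$ near $x=0$ gives $J_1\sim C\zeta^{p-1}$ for $p<1$ and $J_1\sim-\log\zeta$ for $p=1$. For $1<p<2$ it gives
\[
J_1(\zeta)-J_1(0)\sim-\zeta^{p-1}\int_0^\infty\big(y^{-c-1}-(1+y)^{-c-1}\big)y^{p+c-1}\,dy.
\]
In the last case $J_0(\zeta)=J_0(0)+O(\zeta)$, because $J_0'=-cJ_1$. This proves (2).

(3) The exponents of \eqref{lin} at $0$ are $0$ and $p$. If $p<1$, then $J_0=h_1(\zeta)+\zeta^ph_2(\zeta)$ with $h_1,h_2$ analytic at $0$, and $h_1(0)h_2(0)\ne0$ by the proof of (2). This gives the first claim. If $p>1$, the Frobenius expansion shows that $J_0$ and $J_0'$ have limits at $0$ which do not depend on the direction. They are the real numbers $J_0(0)>0$ and $-cJ_1(0)$.
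\end{proof}

\begin{rem}\label{local}
Let $f$ be analytic with $f(\zeta)\sim C\zeta^s$ as $\zeta\to0$, uniformly for bounded $\arg\zeta$, where $s\in\R\setminus\{0\}$. Then $\log f(e^t)=\log C+st+\epsilon(t)$, where $\epsilon(t)\to0$ as $\re t\to-\infty$ in any horizontal strip. By Cauchy's estimate also $\epsilon'(t)\to0$. Hence $t\mapsto\log f(e^t)$ is injective on the far left part of any such strip. By Rouch\'e's theorem it takes the value $\log C+st_0$ at a point $t_0+o(1)$, as $\re t_0\to-\infty$ with $\im t_0$ bounded.
\end{rem}

\subsection{Behavior at infinity in the lower half-plane}
\begin{lem}\label{infty}
Let $a>0$ and $b>1$. There are constants $B\in\C\setminus\{0\}$ and $d\in\R$ such that the function $E(z)=B^{-1}e^zz^{2-a-b}$ has the following properties.
\begin{enumerate}[\rm(1)]
\item If $z\to\infty$ with $-\pi\le\arg z\le-\frac\pi4$ and $zE(z)$ bounded, then
\begin{align}
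(b-1)G_{a,b}(z)&=1-\frac{a-1}z+\frac d{z^2}+O(z^{-3})+O(E(z)),\label{as1}\\
(b-1)G_{a,b}'(z)&=\frac{a-1}{z^2}+O(z^{-3})-E(z)\big(1+O(z^{-1})\big).\label{as2}
\end{align}
\item For $k\in\{1,2\}$ and $\lambda\ne0$, there are points $\xi_n=-2\pi in+O(\log n)$ such that
\[
(\xi_n+t)^kE(\xi_n+t)\to\lambda e^t\qquad\text{locally uniformly in }t\in\C.
\]
\end{enumerate}
\end{lem}
\begin{proof}
With $c=b-1$, consider the following solutions of \eqref{lin}:
\[
u=e^{-i\pi c}U(c,b-a,e^{-i\pi}z),\qquad u_*=e^{i\pi c}U(c,b-a,e^{i\pi}z),\qquad v=e^{-z}U(1-a,b-a,z).
\]
On the positive axis $u_*=\overline u$. There $u\sim u_*\sim z^{-c}$ as $z\to\infty$, while $v$ decays exponentially. Hence $u=u_*+Bv$ for a constant $B$. If $B$ were zero, $u$ would be real on $(0,\infty)$, contrary to Proposition \ref{riccati}.

Put $R=u_*/(Bv)$. Then $u=Bv(1+R)$, and
\[
cG_{a,b}=-\frac{v'}v-\frac{R'}{1+R}.
\]
The expansion \eqref{U2} applies to $u_*$ and $v$ in a sector slightly larger than $-\pi\le\arg z\le-\frac\pi4$. It shows that each of $R$, $R'$ and $R''$ equals $E(1+O(z^{-1}))$. It also gives
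\[
-\frac{v'}v=1-\frac{a-1}z+\frac d{z^2}+O(z^{-3})
\]
with real $d$, and this relation may be differentiated. This proves (1).

For (2), put $\gamma=k+2-a-b$ and $\xi_n=-2\pi in-\gamma\log(-2\pi in)+\log(B\lambda)$. Then
\[
(\xi_n+t)^kE(\xi_n+t)=\lambda e^t\Big(\frac{\xi_n+t}{-2\pi in}\Big)^{\gamma}\to\lambda e^t.\qedhere
\]
\end{proof}

\section{Free infinite divisibility for associated Laguerre and Jacobi distributions}\label{s4}
By \eqref{sym} and Lemma \ref{shift}, it is enough to study $\ell_{a,b}$ for $a\le b$. Since weak limits of FID measures are FID, the ``if'' part of Theorem \ref{main}(2) follows from Theorems \ref{pos1} and \ref{pos2} below.

The first of them rests on the following counterpart of the lemma on critical points in \cite[Section 4]{H14}.

\begin{lem}\label{crit}
Suppose that $(a-1)(b-1)\le0$. If $z\ne0$, $-\pi\le\arg z<\pi$ and $F_{a,b}(z)\in\C^+$, then $F_{a,b}'(z)\ne0$.
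\end{lem}
\begin{proof}
Put $w=F_{a,b}(z)$. If $F_{a,b}'(z)=0$, then \eqref{ricL} gives
\[
z=\frac{w(w+\alpha)}{w-c}=w+a-1+\frac{(a-1)(b-1)}{w-c}.
\]
Hence $\im z\ge\im w>0$. So $z$ lies in the original half-plane $\C^+$, and \eqref{pick} is violated.
\end{proof}

\begin{thm}\label{pos1}
If $a\le1\le b$, $b-a>\frac12$ and $b-a\ne1$, then $\ell_{a,b}$ is FID.
\end{thm}
\begin{proof}
Write $F=F_{a,b}$ and $s=\min\{b-a,1\}\in(\frac12,1]$. Recall that $\D=\C\setminus(-\infty,0]$. We lift the rays of $\C^+$ to $\D$, starting from the origin.

\emph{Step 1: The inverse near $0$.} Fix a small $\varepsilon>0$, and let $S_\varepsilon=\{\varepsilon<\arg w<\pi-\varepsilon\}$. By Lemma \ref{edge}(1) and Remark \ref{local}, $F$ has an analytic right inverse $H$ on the part of $S_\varepsilon$ near $0$, such that
\[
H(w)\to0,\qquad\arg H(w)=\pi-\frac{\pi-\arg w}s+o(1)\qquad(w\to0).
\]
Since $s>\frac12$, its values lie in $\D$ when $|w|$ is small. They lie in $\C^+$ if, in addition, $\arg w$ is close to $\pi-\varepsilon$.

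\emph{Step 2: Prolonging the lifts.} Fix $\theta\in(\varepsilon,\pi-\varepsilon)$. Extend $z(r)=H(re^{i\theta})$ to a maximal curve $z:(0,r_*)\to\D$ with $F(z(r))=re^{i\theta}$. By Lemma \ref{crit}, this extension is unique and smooth. Suppose that $r_*<\infty$, and put $w_*=r_*e^{i\theta}$.

By \eqref{ricL}, the functions $z$ and $y=1/z$ satisfy
\[
\frac{dz}{dw}=\frac z{z(w-c)-w(w+\alpha)},\qquad\frac{dy}{dw}=-\frac{y^2}{w-c-w(w+\alpha)y}
\]
along the ray. As $w_*$ is not real, the right hand sides are analytic near $(z,w)=(0,w_*)$ and $(y,w)=(0,w_*)$ respectively. Both equations have the zero solution. By Gronwall's inequality, neither $0$ nor $\infty$ is an accumulation point of $z(r)$ as $r\uparrow r_*$.

So there is an accumulation point $z_*$ with $0<|z_*|<\infty$ and $-\pi\le\arg z_*\le\pi$, and $F(z_*)=w_*$. We have $\arg z_*\ne\pi$, because $F$ is real on that ray. Lemma \ref{crit} gives $F'(z_*)\ne0$. Hence $z(r)$ extends smoothly beyond $r_*$, with $z(r_*)=z_*$. Maximality forces $\arg z_*=-\pi$. At this point \eqref{ricL} gives
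\[
r_*z'(r_*)=\frac{w_*}{F'(z_*)}=\Big(1-\frac c{w_*}+\frac{w_*+\alpha}{|z_*|}\Big)^{-1}.
\]
Since $c\ge0$, the expression in parentheses lies in $\C^+$. Thus $\im z'(r_*)<0$. But $z(r)$ reaches the negative axis from $\C^-$, which requires $\im z'(r_*)\ge0$. This contradiction shows that $r_*=\infty$.

\emph{Step 3: Conclusion.} The lifts depend continuously on $\theta$ and agree locally with analytic inverses of $F$. So they define an analytic right inverse $H:S_\varepsilon\to\D$. The functions obtained for different $\varepsilon$ agree near $0$ by Remark \ref{local}, hence on their common domain. Letting $\varepsilon\to0$, we can apply Lemma \ref{suff}.
\end{proof}

Lemma \ref{crit} is not available when $a,b<1$. In this case the Riccati equation supplies a barrier, and we count preimages inside it.

\begin{thm}\label{pos2}
If $b<1$ and $b-a>\frac12$, then $\ell_{a,b}$ is FID.
\end{thm}
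\begin{proof}
Keep $\alpha=a-b\in(-1,-\frac12)$ fixed. For $0\le t\le a$, let $F_t$ be the function \eqref{FU} with parameters $(t,t-\alpha)$. Then $F_a=F_{a,b}$, and $F_0(z)=z$ by \eqref{U1}. Each $F_t$ satisfies \eqref{ricL} with $c$ replaced by $c_t=t-\alpha-1<0$.

\emph{Step 1: A barrier.} Since $|\alpha|>\frac12$, we can choose $\theta_0\in(-\pi,\pi-\pi/|\alpha|)$. Note that $\theta_0<0$. Let $\Gamma$ be the curve
\[
z(\theta)=r(\theta)e^{i\theta},\qquad r(\theta)=\frac{\alpha(\theta-\theta_0)}{\sin\theta},\qquad\theta_0<\theta<0.
\]
It runs in $\C^-$ from $0$ to $\infty$, and along it $\im z'=\alpha$ and $\im(z'/z)=1$. We claim that $F_t(\Gamma)\subset\C^-$.

This is clear for $t=0$, so let $t>0$. By Lemma \ref{edge}(1), the argument of $F_t(z(\theta))$ tends to $\pi+|\alpha|(\theta_0-\pi)\in(-\pi,0)$ as $\theta\downarrow\theta_0$. So the claim holds on an initial arc. Suppose that there is a first $\theta$ at which $w=F_t(z(\theta))$ belongs to $\R\cup\{\infty\}$. If $w$ is real, then \eqref{ricL} gives
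\[
\im\frac d{d\theta}F_t(z(\theta))=\alpha(w-c_t)-w(w+\alpha)=-(w^2+\alpha c_t)<0.
\]
This is impossible for a curve arriving from $\C^-$. If $w=\infty$, then $1/F_t$ arrives at $0$ from $\C^+$. By \eqref{ricL} its $\theta$-derivative there is $z'/z$, which has positive imaginary part. This is also impossible, and the claim follows.

\emph{Step 2: Counting preimages.} Let
\[
W=\C^+\cup(0,\infty)\cup\{re^{i\theta}:\theta_0<\theta<0,\ 0<r<r(\theta)\}.
\]
For $(t,w)\in[0,a]\times\C^+$, let $N(t,w)$ be the number of solutions of $F_t(z)=w$ in $W$, counted with multiplicity. The numerator and the denominator in \eqref{FU} have no common zero, since they are nonzero multiples of a solution of \eqref{lin} and of its derivative. So $N(t,w)$ counts the zeros of
\[
U(c_t,-\alpha,\zeta)+wU(c_t+1,1-\alpha,\zeta),
\]
an analytic function which depends continuously on $(t,w)$.

There are no solutions on $\Gamma$ by Step 1, and none on the ray $\arg z=\pi$, where $F_t$ is real. By \eqref{U3} and \eqref{U2}, we have $F_t(z)\to0$ as $z\to0$ and $F_t(z)/z\to1$ as $z\to\infty$ in $\overline W$, uniformly in $t$. Hence the argument principle shows that $N$ is finite and locally constant. As $N(0,w)=1$, we get $N(a,w)=1$ for all $w\in\C^+$.

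The unique solution $H(w)\in W$ of $F_{a,b}(z)=w$ is analytic in $w$, and $H(F_{a,b}(i))=i$. Lemma \ref{suff} completes the proof.
\end{proof}

For the Jacobi family we use a barrier on which the continued density has negative real part. Barriers of this kind appear in \cite{H16}.

\begin{thm}\label{pos3}
Let $0<p<\frac12$ and $q>\frac32$. Then $\jac_{p,q,c}$ is FID for all sufficiently small $c>0$.
\end{thm}
\begin{proof}
For $z\in\C^-$, let $\theta_0=-\arg z$ and $\theta_1=\arg(1-z)$ be the angles at $0$ and $1$ of the triangle with vertices $0,1,z$. The function $\omega(z)=z^{p-1}(1-z)^{q-1}$ has argument $(1-p)\theta_0+(q-1)\theta_1$. Choose $\vartheta$ with $\frac\pi2<\vartheta<\pi\min\{1-p,q-1\}$, and put
\[
L=\{z\in\C^-:(1-p)\theta_0+(q-1)\theta_1<\vartheta\},\qquad W=\C^+\cup(0,1)\cup L.
\]
On $L$ we have $\theta_0+\theta_1\le\pi-2\delta$ for some $\delta>0$. In particular $L$ is bounded.

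\emph{Step 1: A barrier.} Move the contour in \eqref{jacint} to the circular arc $\theta_0+\theta_1=\pi-\delta$. This continues $u$ to $W$. Let $x$ be on the arc, and let $z$ be in the closure of $L$ or in its mirror image. Then $|z-x|\ge C|x(1-x)|$, and $\arg(z-x)$ is bounded. By dominated convergence, both $u(z)$ and $u_*(z):=\overline{u(\bar z)}$ tend to $1$ uniformly on the closure of $L$ as $c\to0$. Fix $c$ so small that $uu_*\ne0$ on this closure and $\re(\omega/(uu_*))<0$ on $\partial L\cap\C^-$. Then $G=G_{\jac_{p,q,c}}$ is analytic in $W$.

The functions $u$ and $u_*$ solve \eqref{lin}, so their Wronskian is a multiple of $\omega$. Therefore
\[
G(z)=\overline{G(\bar z)}-iC\,\frac{\omega(z)}{u(z)u_*(z)}.
\]
The constant $C$ is positive, as one sees by taking $z\in(0,1)$ and using Proposition \ref{riccati}. For $z\in\C^-$ the first term lies in $\C^+$. Hence $G(z)\in\C^+$ on $\partial L\cap\C^-$.

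\emph{Step 2: Counting preimages.} The function $G$ is real on $(-\infty,0)\cup(1,\infty)$, and it tends to $0$ at infinity in $W$. By Lemma \ref{edge}(3) it has a real limit at $1$, and $G(z)\sim-C\zeta^{p-1}$ at $0$. So no boundary value of $G$ on $W$ lies in $\C^-$. The number of solutions of $G(z)=g$ in $W$ is therefore finite, and it does not depend on $g\in\C^-$.

Take $g=-iy$ with $y$ large. All solutions are then near $0$. Since $-2\pi<\arg\zeta<0$ in $W$, Remark \ref{local} shows that there is exactly one. Its $\arg\zeta$ is close to $-\pi/(2(1-p))$, so it lies in $\C^+$. Thus every $w\in\C^+$ has exactly one preimage under $F$ in $W$, counted with multiplicity, and Lemma \ref{suff} applies.
\end{proof}

\section{Non free infinite divisibility}\label{s5}
\subsection{Method based on the behavior at an endpoint}
Obstructions coming from the exponent of the density at an endpoint were introduced in \cite[Section 5.1]{H14}. For our measures Lemma \ref{quot} is sufficient.

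\begin{prop}\label{negedge}
\begin{enumerate}[\rm(1)]
\item If $|a-b|<\frac12$, then $\ell_{a,b}$ is not FID.
\item If $\jac_{p,q,c}$ is FID, then $p,q\notin(\frac12,\frac32)$ and $\max\{p,q\}\ge\frac32$.
\end{enumerate}
\end{prop}
\begin{proof}
Consider $\ell_{a,b}$ with $s:=b-a\in[0,\frac12)$, or $\jac_{p,q,c}$ with $s:=|p-1|\in[0,\frac12)$. If the measure were FID, Lemma \ref{quot} would give
\[
\re\frac{F(z)-F(0)}z\ge\frac12,\qquad z\in\C^+.
\]
Choose $\theta\in(0,\pi)$ with $(1-s)\theta>\frac\pi2$, and let $z\to0$ along the ray $\arg\zeta=-\theta$. By Lemma \ref{edge}, the argument of the quotient tends to $(1-s)\theta\in(\frac\pi2,\pi)$. This is a contradiction. By symmetry we obtain (1) and the first part of (2).

If $p,q\le1$, then $F(iy)$ and $F(1+iy)$ both tend to $0$ as $y\downarrow0$. This again contradicts Lemma \ref{quot}. So $\max\{p,q\}>1$, and the second part of (2) follows from the first.
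\end{proof}

\subsection{Method based on a path into the lower half-plane}
From now on $c>0$. As in Lemma \ref{nec}, $\Omega$ denotes the component of $\{z\in\D:F(z)\in\C^+\}$ that contains $\C^+$. The next lemma shows that $\Omega$ reaches infinity through $\C^-$, where asymptotic formulas are available.

\begin{lem}\label{path}
Consider one of the three families, with $c>0$ and $\kappa>0$. Let $m\in I$, and assume that $Q(m,w)>0$ for all $w\in\R$. In the Jacobi case, $Q(m,w)\ge0$ is enough. Let $z(t)$, $t>0$, be a curve in $\C^-$ such that
\begin{equation}\label{flow}
z(0+)=m,\qquad\frac{dz}{dt}=\frac{\sigma(z)}{z-m}.
\end{equation}
Then the whole curve lies in $\Omega$.
\end{lem}
\begin{proof}
By Proposition \ref{riccati} we have $m\in\Omega$. Suppose that there is a first time at which $w=F(z(t))$ belongs to $\R\cup\{\infty\}$. Expanding $Q$ about $z=m$, we get from \eqref{ric}
\[
\frac d{dt}F(z(t))=\frac{Q(z,F)}{z-m}=\frac{Q(m,F)}{z-m}-\tau'F-c\,\sigma'(m)-\frac{c\,\sigma''}2(z-m).
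\]
Here $\tau'$ is a real constant. The constant $\sigma''$ is $2$ in the Jacobi case and $0$ otherwise. If $w$ is real, the imaginary part of the derivative is
\[
|\im z|\left(\frac{Q(m,w)}{|z-m|^2}+\frac{c\,\sigma''}2\right)>0.
\]
This is impossible for a curve arriving from $\C^+$. If $w=\infty$, then $G(z(t))$ arrives at $0$ from $\C^-$. Its derivative there is $-\kappa/(z-m)\in\C^-$, which is again impossible.
\end{proof}

\subsection{Askey--Wimp--Kerov distributions}
The following result contains Theorem \ref{main}(1).

\begin{thm}\label{thmawk}
If $c>0$, then $\mu_c\notin\A$.
\end{thm}
\begin{proof}
We find a zero of $G_{\mu_c}'$ in $\Omega$ and then apply Lemma \ref{nec}(1).

\emph{Step 1: A path in $\Omega$.} We have $Q(0,w)=w^2+c>0$, and the curve $-i\sqrt{2t}$ satisfies \eqref{flow} with $m=0$. By Lemma \ref{path}, $\Omega$ contains the negative imaginary axis.

\emph{Step 2: Critical points.} Let $a,b$ be as in \eqref{square}, so that $b-1=c/2>0$. Write $z=s^2/2$ with $\arg z=2\arg s$. Then $G_{\mu_c}'(s)=\frac12G_{a,b}(z)+zG_{a,b}'(z)$. Under the conditions of Lemma \ref{infty}(1), we obtain
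\begin{equation}\label{asH}
G_{\mu_c}(s)=\frac sc\big(1+O(z^{-1})\big),\qquad c\,G_{\mu_c}'(s)=1-2zE(z)+O(z^{-1}).
\end{equation}
Take the points $\xi_n$ of Lemma \ref{infty}(2) with $k=1$ and $\lambda=\frac12$. At $z=\xi_n+t$, the second expression in \eqref{asH} tends to $1-e^t$, locally uniformly in $t$. By Hurwitz's theorem, for large $n$ it has a zero $z_n=\xi_n+o(1)$. Thus $G_{\mu_c}'(s_n)=0$ for $s_n=\sqrt{2z_n}$, and $\arg s_n\to-\frac\pi4$.

\emph{Step 3: The critical points lie in $\Omega$.} Consider the arc
\[
|s|=|s_n|,\qquad-\tfrac\pi2\le\arg s\le\arg s_n.
\]
On it we have $|z|=|z_n|$ and $\re z\le\re z_n$. Hence $|zE(z)|\le|z_nE(z_n)|$, which is bounded in $n$. So \eqref{asH} holds uniformly on the arc, and $G_{\mu_c}(s)\in\C^-$ there when $n$ is large. The arc joins $s_n$ to the negative imaginary axis. By Step 1, $s_n\in\Omega$.
\end{proof}

\subsection{Associated Laguerre and Jacobi distributions}
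The next theorem and Proposition \ref{negedge}(1) give the ``only if'' part of Theorem \ref{main}(2).

\begin{thm}\label{thmlag}
If $a>1$ and $b>1$, then $\ell_{a,b}\notin\A$.
\end{thm}
\begin{proof}
\emph{Step 1: A path in $\Omega$.} For $m=a+b-2>0$ we have
\[
Q(m,w)=(w-b+1)^2+(a-1)(b-1)>0.
\]
Let $\Gamma$ be the curve
\[
z=\frac{m\theta}{\sin\theta}\,e^{-i\theta},\qquad0<\theta<\pi.
\]
On $\Gamma$ the function $m\log z-z$ equals $m\log(m\theta/\sin\theta)-m\theta\cot\theta$. This is real and has positive $\theta$-derivative. If we use its increment as the parameter $t$, then $dz/dt=-z/(z-m)$, which is \eqref{flow}. So $\Gamma\subset\Omega$. Note that $\re z\to-\infty$ and $\im z\to-m\pi$ along $\Gamma$.

\emph{Step 2: Critical points.} Take the points $\xi_n$ of Lemma \ref{infty}(2) with $k=2$ and $\lambda=a-1$. By \eqref{as2},
\[
(b-1)(\xi_n+t)^2G_{a,b}'(\xi_n+t)\to(a-1)(1-e^t)
\]
locally uniformly in $t$. Hence $G_{a,b}'$ has a zero $z_n=\xi_n+o(1)$ for large $n$.

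\emph{Step 3: The critical points lie in $\Omega$.} Follow the circle $|z|=|z_n|$ clockwise from $z_n$ until it meets $\Gamma$. For large $n$, on this arc we have $|\im z|\ge m\pi/2$ and $|E(z)|\le|E(z_n)|=O(|z|^{-2})$. Since $d$ is real, \eqref{as1} gives
\[
(b-1)\im G_{a,b}(z)=-(a-1)\frac{|\im z|}{|z|^2}\big(1+O(|z|^{-1})\big)+O(|E(z)|).
\]
Where $|\im z|\ge|z|/2$, the first term has order $|z|^{-1}$ and dominates. On the rest of the arc $\re z\le-|z|/2$. There $E(z)$ is exponentially small, and the first term dominates again. So $G_{a,b}(z)\in\C^-$ on the whole arc, and $z_n\in\Omega$. Lemma \ref{nec}(1) shows that $\ell_{a,b}\notin\A$.
\end{proof}

\begin{thm}\label{thmjac}
Let $p,q,c>0$ and $\kappa=p+q-1+c>0$. If $c\kappa+(p-1)(q-1)\ge0$, then $\jac_{p,q,c}\notin\A$.
\end{thm}
\begin{proof}
For $m\in(0,1)$, the polynomial $Q(m,\cdot)$ is nonnegative on $\R$ if and only if $\tau(m)^2\le4c\kappa\,m(1-m)$. In terms of $r=\sqrt{m/(1-m)}$, this reads
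\[
\Big|(q-1)r-\frac{p-1}r\Big|\le2\sqrt{c\kappa}.
\]
If $(p-1)(q-1)\ge0$, the infimum of the left hand side over $r>0$ is zero. Otherwise its minimum is $2\sqrt{|(p-1)(q-1)|}$. So a suitable $m$ exists under our assumption.

Let $\Gamma$ be the curve
\[
z=\frac{\sin(m\theta)}{\sin\theta}\,e^{-i(1-m)\theta},\qquad1-z=\frac{\sin((1-m)\theta)}{\sin\theta}\,e^{im\theta},\qquad0<\theta<\pi.
\]
On $\Gamma$ the function $m\log z+(1-m)\log(1-z)$ is real and has positive $\theta$-derivative. Its $z$-derivative is $(z-m)/\sigma(z)$. So $\Gamma$ satisfies \eqref{flow} after a change of parameter, and $\Gamma\subset\Omega$. The curve tends to infinity in the direction $-(1-m)\pi$.

Let $u$ be as in \eqref{jacint}, continued through $(0,1)$, and put $u_*(z)=\overline{u(\bar z)}$. Infinity is a regular singular point of \eqref{lin}. Near it, a basis of solutions in $\C^-$ consists of $u_*\sim z^{-c}$ and a solution $v$ with $v\sim z^\kappa$ and $v'\sim\kappa z^{\kappa-1}$. The function $u$ is not a multiple of $u_*$, because $F$ is not real on $(0,1)$. Therefore
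\[
F(z)=-\frac{c\,u(z)}{u'(z)}\sim-\frac c\kappa\,z\qquad\text{as $z\to\infty$ along }\Gamma.
\]
Thus $F(z)\to\infty$ in the direction $m\pi$. Lemma \ref{nec}(2) shows that $\jac_{p,q,c}\notin\A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3)]
Suppose that $\jac_{p,q,c}$ is FID and $p\le q$. Proposition \ref{negedge}(2) gives $q\ge\frac32$, so $\kappa>0$. Theorem \ref{thmjac} then gives $c\kappa<(1-p)(q-1)$. In particular $p<1$, and hence $p\le\frac12$ by Proposition \ref{negedge}(2). The second assertion is Theorem \ref{pos3}.
\end{proof}

As $q\to\infty$, the upper bound for $c$ in Theorem \ref{main}(3) tends to $1-p$, which is the exact threshold in Corollary \ref{cor}(1). For finite $q$ we have not determined the exact range.

\begin{prob}\label{problem}
Let $0<p\le\frac12$ and $q\ge\frac32$. Is the set of $c>0$ for which $\jac_{p,q,c}$ is FID an interval $(0,c_*(p,q)]$? If so, find $c_*(p,q)$.
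\end{prob}

\begin{thebibliography}{ABMV13}
\small
\bibitem[ABG12]{ABG12} R. Allez, J.-P. Bouchaud and A. Guionnet, Invariant beta ensembles and the Gauss--Wigner crossover, Phys. Rev. Lett. 109 (2012), 094102.
\bibitem[ABMV13]{ABMV13} R. Allez, J.-P. Bouchaud, S. N. Majumdar and P. Vivo, Invariant $\beta$-Wishart ensembles, crossover densities and asymptotic corrections to the Mar\v{c}enko--Pastur law, J. Phys. A 46 (2013), 015001.
\bibitem[AW84]{AW84} R. Askey and J. Wimp, Associated Laguerre and Hermite polynomials, Proc. Roy. Soc. Edinburgh Sect. A 96 (1984), 15--37.
\bibitem[BT06]{BT06} O. E. Barndorff-Nielsen and S. Thorbj{\o}rnsen, Classical and free infinite divisibility and L\'evy processes, in: Quantum Independent Increment Processes II, Lecture Notes in Math. 1866, Springer, 2006.
\bibitem[BB05]{BB05} S. T. Belinschi and H. Bercovici, Partially defined semigroups relative to multiplicative free convolution, Int. Math. Res. Not. (2005), 65--101.
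\bibitem[BBLS11]{BBLS11} S. T. Belinschi, M. Bo\.zejko, F. Lehner and R. Speicher, The normal distribution is $\boxplus$-infinitely divisible, Adv. Math. 226 (2011), 3677--3698. arXiv:0910.4263.
\bibitem[BCG22]{BCG22} F. Benaych-Georges, C. Cuenca and V. Gorin, Matrix addition and the Dunkl transform at high temperature, Comm. Math. Phys. 394 (2022). arXiv:2105.03795.
\bibitem[BV93]{BV93} H. Bercovici and D. Voiculescu, Free convolution of measures with unbounded support, Indiana Univ. Math. J. 42 (1993), 733--773.
\bibitem[Bi97]{Bi97} P. Biane, On the free convolution with a semi-circular distribution, Indiana Univ. Math. J. 46 (1997), 705--718.
\bibitem[DLMF]{DLMF} NIST Digital Library of Mathematical Functions, Chapter 13: Confluent hypergeometric functions.
\bibitem[DS15]{DS15} T. K. Duy and T. Shirai, The mean spectral measures of random Jacobi matrices related to Gaussian beta ensembles, Electron. Commun. Probab. 20 (2015), no. 68.
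\bibitem[FM21]{FM21} P. J. Forrester and G. Mazzuca, The classical $\beta$-ensembles with $\beta$ proportional to $1/N$: from loop equations to Dyson's disordered chain, J. Math. Phys. 62 (2021), 073505.
\bibitem[H14]{H14} T. Hasebe, Free infinite divisibility for beta distributions and related ones, Electron. J. Probab. 19 (2014), no. 81. arXiv:1305.0924.
\bibitem[H16]{H16} T. Hasebe, Free infinite divisibility for powers of random variables, ALEA Lat. Am. J. Probab. Math. Stat. 13 (2016). arXiv:1509.08614.
\bibitem[HST19]{HST19} T. Hasebe, N. Sakuma and S. Thorbj{\o}rnsen, The normal distribution is freely selfdecomposable, Int. Math. Res. Not. (2019). arXiv:1701.00409.
\bibitem[Hi76]{Hi76} E. Hille, Ordinary Differential Equations in the Complex Domain, Wiley, 1976.
\bibitem[HMSU23]{HMSU23} I. Hotta, W. M{\l}otkowski, N. Sakuma and Y. Ueda, On freely quasi-infinitely divisible distributions, ALEA Lat. Am. J. Probab. Math. Stat. 20 (2023).
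\bibitem[ILV88]{ILV88} M. E. H. Ismail, J. Letessier and G. Valent, Linear birth and death models and associated Laguerre and Meixner polynomials, J. Approx. Theory 55 (1988), 337--348.
\bibitem[K98]{K98} S. Kerov, Interlacing measures, in: Kirillov's Seminar on Representation Theory, Amer. Math. Soc. Transl. Ser. 2, 181 (1998), 35--83.
\bibitem[MP22]{MP22} P. Mergny and M. Potters, Rank one HCIZ at high temperature: interpolating between classical and free convolutions, SciPost Phys. 12 (2022). arXiv:2101.01810.
\bibitem[TT21a]{TT21a} H. D. Trinh and K. D. Trinh, Beta Laguerre ensembles in global regime, Osaka J. Math. 58 (2021).
\bibitem[TT21b]{TT21b} H. D. Trinh and K. D. Trinh, Beta Jacobi ensembles and associated Jacobi polynomials, J. Stat. Phys. 185 (2021).
\bibitem[W48]{W48} H. S. Wall, Analytic Theory of Continued Fractions, Van Nostrand, 1948.
\bibitem[Y26]{Y26} D. Yu, Higher-order Hankel obstructions to free infinite divisibility for beta distributions, arXiv:2607.17630.
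\end{thebibliography}
\end{document}
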